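\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\mathbb G}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Vector fields on Fano threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, $42$ of the $105$ families of smooth Fano threefolds consist of varieties with finite automorphism group.
For each of these families, we determine the characteristics in which some member has a nonzero vector field.
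There are eleven such families in characteristic two, two in characteristic three, two in characteristic five, and none in larger characteristic.
We then show that the automorphism groups remain finite, with one exception in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano threefold} is a smooth projective threefold $X$ with $-K_X$ ample.
Its automorphism group scheme $\Aut_X$ is affine of finite type, with Lie algebra $H^0(X,T_X)$.
In characteristic zero, Fano threefolds form $105$ families.
Kuznetsov--Prokhorov--Shramov \cite{KPS18} and Przyjalkowski--Cheltsov--Shramov \cite{PCS19} proved that the families all of whose members have finite automorphism group are the following $42$:
\begin{equation}\label{eq:list}
\text{1.1--1.9,\quad 1.11--1.14,\quad 2.1--2.19,\quad 2.23,\quad 2.25,\quad 3.1--3.4,\quad 3.6,\quad 3.7,\quad 3.11,\quad 4.1.}
\end{equation}
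Here 1.1--1.9 are the prime Fano threefolds of genus $2,\dots,10$, and 1.11--1.14 are the del Pezzo threefolds $V_1,\dots,V_4$.
The other numbers are those of Mori and Mukai.

The classification of Fano threefolds has been extended to characteristic $p>0$ \cite{Meg98,Tan23a,Tan23b,AT23,Tan23c}, and all of them lift to characteristic zero \cite{KT25a,KT25b}.
This does not determine $\Aut_X$, because $h^0(T_X)$ can jump under specialization.
The closest earlier results are these:
\begin{enumerate}
\item Benoist \cite{Ben13} treated complete intersections in projective space. Among them, $V_4$ has nonzero vector fields when $p=2$.
\item Ito--Kanemitsu--Takamatsu--Tanaka described $\Aut_{V_5}$, which is non-reduced when $p=2$ \cite{IKTT25}, and classified prime Fano threefolds of genus $12$ with infinite automorphism group \cite{IKTT26}. These two families are not in \eqref{eq:list}.
\item In other dimensions, Fu--Moonen \cite{FM22} proved that Gushel--Mukai sixfolds have no nonzero vector fields when $p\geq5$, and Martin--Stadlmayr \cite{MS22} studied del Pezzo surfaces with rational double points.
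\end{enumerate}

In this paper we decide, for every family in \eqref{eq:list} and every $p$, whether nonzero vector fields occur and whether infinite automorphism groups occur.

\subsection{Classification theorem}

\begin{thm}[see Theorems~\ref{thm:rankone} and \ref{thm:higher}, and Section~\ref{sec:examples}]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
A family in \eqref{eq:list} contains a Fano threefold $X$ over $k$ with $H^0(X,T_X)\neq0$ if and only if it appears in the following table:
\[
\begin{array}{c|l}
p&\text{families}\\ \hline
2&\text{1.8, 1.14, 2.10, 2.16, 2.18, 2.23, 2.25, 3.2, 3.4, 3.6, 4.1}\\
3&\text{1.9, 3.7}\\
5&\text{2.14, 2.17}
\end{array}
\]
In particular, a prime Fano threefold of genus $g\leq10$ with a nonzero vector field exists exactly when $(g,p)=(9,2)$ or $(10,3)$.
\end{thm}

\begin{cor}
For $27$ of the families in \eqref{eq:list}, the automorphism group scheme of every member is finite \'etale in every characteristic.
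For each of the other $15$ families, this fails at exactly one prime.
\end{cor}

Thus the moduli stack of Fano threefolds in the families \eqref{eq:list} is Deligne--Mumford over $\Z[1/N]$ if and only if $30$ divides $N$.

\subsection{Infinite automorphism groups}

Almost all the vector fields above come from infinitesimal automorphisms.

\begin{thm}[see Section~\ref{sec:infinite}]\label{thm:infinite}
Let $X$ be a Fano threefold over $k$ in one of the families \eqref{eq:list}.
Then $\Aut_X(k)$ is infinite if and only if $p=2$ and $X$ is the blow-up of a smooth quadric threefold along an elliptic quartic curve lying on a singular hyperplane section.
\end{thm}

These exceptional threefolds belong to the family 2.23.
We do not study the $63$ families outside \eqref{eq:list}, which have members with infinite automorphism group already in characteristic zero.

\subsection{Remarks on the proofs}

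The main difficulty is in Picard rank one.
Let $Z$ be the zero scheme of a nonzero vector field.
The Koszul complex, which Carrell--Lieberman \cite{CL73} used for K\"ahler manifolds, gives
\[
h^{2,1}(X)-2\leq h^1(\cO_Z)\leq h^{2,1}(X).
\]
On the other hand, the Jordan form of the vector field on linear forms filters $\cO_Z$ by structure sheaves of subschemes of linear sections of $X$.
This bounds $h^1(\cO_Z)$ from above, even if the vector field is nilpotent and $Z$ is non-reduced.
The two estimates are incompatible for $g\leq7$ and for $V_1,V_2,V_3$.

For $g=8,9,10$, we show that a subgroup scheme $\mu_p$ or $\alpha_p$ of $\Aut_X$ acts freely on the Hilbert scheme of lines.
The Euler characteristic of this curve is $-25$, $-16$, $-9$ respectively.
This is the origin of the pairs $(9,2)$ and $(10,3)$.
The pair $(8,5)$ is excluded by the estimates for $Z$.
Mukai's models, which are available in positive characteristic by \cite{KaT26}, appear only in the examples.

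\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the results that we quote.
Sections~\ref{sec:zero} and \ref{sec:lines} treat Picard rank one, and Section~\ref{sec:higher} treats higher Picard rank.
In Section~\ref{sec:examples}, we construct an example for each entry of the table.
In Section~\ref{sec:infinite}, we prove Theorem~\ref{thm:infinite}.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. Betti numbers are $\ell$-adic with $\ell\neq p$.
\item $Q\subset\P^4$ is the smooth quadric, $W\subset\P^2\times\P^2$ is the smooth divisor of bidegree $(1,1)$, and $V_7$ is the blow-up of $\P^3$ at a point.
\item A vector field is \emph{tangent} to a subscheme if it preserves its ideal sheaf.
\end{itemize}

\section{Preliminaries on Fano threefolds and vector fields}\label{sec:prelim}

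\begin{thm}[{\cite[Theorems A, B and D]{KT25a}, \cite{KT25b}}]\label{thm:KT}
A Fano threefold $X$ lifts to the ring of Witt vectors of $k$, and it has the same Hodge numbers as the generic fiber of a lift.
Moreover, $H^j(X,\Omega^i_X(-L))=0$ if $L$ is ample and $i+j<3$.
\end{thm}

Suppose that $\Pic X=\Z H$ with $H$ ample, and that $-K_X=rH$ with $r\in\{1,2\}$.
We write $H^3=2g-2$ if $r=1$, and $H^3=d$ if $r=2$. Set
\[
A=\bigoplus_{m\geq0}H^0(X,mH),\qquad R=A_1,\qquad h=h^1(X,\Omega_X^2).
\]
Then $\dim R$ is $g+2$ or $d+2$.
We have $h^{i,i}=1$ and $h^{2,1}=h^{1,2}=h$, and the other Hodge numbers vanish.
The values of $h$ are as follows \cite[\S12.2]{IP99}:
\[
\begin{array}{c|ccccccccc}
g&2&3&4&5&6&7&8&9&10\\ \hline
h&52&30&20&14&10&7&5&3&2
\end{array}
\qquad
\begin{array}{c|ccccc}
d&1&2&3&4&5\\ \hline
h&21&10&5&2&0
\end{array}
\]

\begin{thm}[\cite{Meg98,Tan23a}]\label{thm:rings}
\begin{enumerate}
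\item For $d=1$, $d=2$ and $g=2$, the ring $A$ is a hypersurface ring of degree $6$, $4$ and $6$, with generators of degrees $(1,1,1,2,3)$, $(1,1,1,1,2)$ and $(1,1,1,1,3)$ respectively.
For $g=3$, it is generated by $R$ and at most one element of degree $2$.
In all other cases, it is generated by $R$.
\item The system $|H|$ has one base point if $d=1$, and none otherwise.
\item If $g\geq5$, then $X\subset\P^{g+1}$ is a scheme-theoretic intersection of quadrics.
\end{enumerate}
\end{thm}

The ring $A$ is factorial, and nonzero elements of $R$ are prime.
By Theorem~\ref{thm:KT} and Serre duality, $H^1(mH)=H^2(mH)=0$ for all $m$.
Hence a complete intersection curve $\Gamma\subset X$ of type $(b,c)$ satisfies
\begin{equation}\label{eq:genus}
H^0(\cO_\Gamma)=k,\qquad h^1(\cO_\Gamma)=1+\tfrac12\,bc\,(b+c-r)H^3.
\end{equation}
If $r=b=c=1$, then $\omega_\Gamma=\cO_\Gamma(1)$, and $\Gamma\subset\P^{g-1}$ is embedded by its complete canonical system.

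A \emph{lift} of a vector field $v$ to a line bundle $L$ is a $k$-linear map $\nabla\colon L\to L$ with $\nabla(fs)=v(f)s+f\nabla s$.
On the zero scheme of $v$, it is multiplication by a function.

\begin{lem}\label{lem:basic}
Let $v$ be a vector field on a smooth projective variety $Y$.
\begin{enumerate}
\item If $H^1(\cO_Y)=0$, then $v$ lifts to every line bundle. If $Y$ is an elliptic curve and $v\neq0$, then $v$ lifts to $L$ if and only if $p\mid\deg L$.
\item The field $v$ descends along every morphism $f\colon Y\to S$ with $f_*\cO_Y=\cO_S$.
The vector fields on the blow-up of $Y$ along a smooth curve $B$ are those on $Y$ which are tangent to $B$.
\item Assume that $H^1(\cO_Y)=0$ and that $v$ is tangent to a smooth connected curve $B$.
Then $v$ vanishes along $B$ if $g(B)\geq2$, or if $g(B)=1$ and some line bundle on $Y$ has degree prime to $p$ on $B$.
\item If $Y$ is $\P^n$ or $Q$, and $v$ vanishes along a connected reduced subscheme which spans the ambient projective space, then $v=0$.
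\end{enumerate}
\end{lem}

\begin{proof}
The obstruction to lifting is the contraction $\iota_vc_1(L)\in H^1(\cO_Y)$. This gives (1) and (3).
The first part of (2) is clear.
If $F$ is the exceptional divisor of the blow-up, then $H^0(\cO_F(F))=0$. So every vector field is tangent to $F$, and its image is tangent to $B$.
Conversely, a derivation preserving the ideal of $B$ acts on its Rees algebra.
In (4), lift $v$ to $\cO(1)$. The subscheme lies in one eigenspace of the resulting linear map, which is therefore scalar.
\end{proof}

\section{Zero schemes of vector fields}\label{sec:zero}

In this section, $X$ has Picard rank one and index $r\leq2$.
Let $\Eu$ be the Euler derivation of $A$.
Since $H^1(mH)=0$, a section of $T_X(mH)$ lifts to a derivation $D$ of $A$ of degree $m$.
The section vanishes exactly where $D$ is proportional to $\Eu$.

\begin{lem}\label{lem:divisor}
We have $H^0(T_X(-H))=0$.
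Thus the zero scheme of a nonzero vector field has dimension at most one.
\end{lem}

\begin{proof}
If $r=1$, then $T_X(-H)\simeq\Omega_X^2$, and we use Theorem~\ref{thm:KT}.
Let $r=2$, and let $D\neq0$ be a derivation of degree $-1$ lifting a section $u$.
We denote by $y$ and $z$ the generators of degree $2$ and $3$, when they are present.

Assume $D(R)\neq0$.
Choose a basis $x_0,x_1,\dots$ of $R$ with $Dx_0=1$ and $Dx_i=0$ for $i>0$.
At a zero of $u$, we have $x_i=0$ for $i>0$.
For $d\geq2$, these equations define a finite set.
For $d=1$, they define an integral curve of degree one, and a zero of $u$ also satisfies $x_0Dy=2y$ and $x_0Dz=3z$.
At least one of these two equations is nontrivial on that curve.
So $u$ has finitely many zeros, and $c_3(T_X(-H))\geq0$. However,
\[
c_3(T_X(-H))=(4-2h)-12+2d-d<0.
\]

Hence $D(R)=0$, and therefore $d\leq2$.
Let $f$ be the equation of $X$.
If $d=2$, then $(Dy)f_y=0$, so $f_y=0$.
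If $d=1$, write
\[
f=z^2+a_1yz+a_3z-y^3-a_2y^2-a_4y-a_6,\qquad a_i\in k[x_0,x_1,x_2].
\]
By degree, $(Dy)f_y+(Dz)f_z=0$ holds in the polynomial ring.
If $p\neq2$, we may assume $a_1=a_3=0$. The coefficient of $z$ gives $Dz=0$, so $f_y=0$.
If $p=2$, the coefficient of $z$ gives $a_1Dy=0$. Were $Dy\neq0$, we would have $a_1=0$, and the coefficient of $y^2$ would give $Dy=0$. Thus $Dy=0$ and $f_z=0$.

In each case, forgetting one variable gives a finite purely inseparable morphism from $X$ onto a weighted projective space.
Then $b_3(X)=0$, whereas $b_3(X)=2h>0$ by lifting.
\end{proof}

For the rest of this section, let $v\neq0$ be a vector field on $X$, and let $Z$ be its zero scheme.

\subsection{The Koszul complex}

\begin{prop}\label{prop:koszul}
We have $h-2\leq h^1(\cO_Z)\leq h$.
Moreover, $h^1(\cO_Z)=h$ in each of the following cases:
\begin{enumerate}
\item $Z\neq\emptyset$ and $p\nmid H^3$;
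\item $v$ is tangent to a line.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the complex
\[
K=[\Omega^3_X\to\Omega^2_X\to\Omega^1_X\to\cO_X]
\]
in degrees $-3,\dots,0$, with differential $\iota_v$.
It is self-dual, and $Z$ has codimension at least two.
So its only cohomology sheaves are
\begin{equation}\label{eq:homology}
\mathcal H^0(K)=\cO_Z,\qquad \mathcal H^{-1}(K)=\mathcal Ext^2(\cO_Z,\omega_X).
\end{equation}
By Serre duality, $\mathbb H^{-1}(K)=H^0(\mathcal Ext^2(\cO_Z,\omega_X))=H^1(\cO_Z)^\vee$.

In the spectral sequence $H^j(\Omega^i_X)\Rightarrow\mathbb H^{j-i}(K)$, the only nonzero term of negative total degree is $H^1(\Omega_X^2)$.
The two differentials leaving it, $d_1$ and $d_2$, have the one-dimensional targets $H^1(\Omega^1_X)$ and $H^0(\cO_X)$.
This proves the inequalities.

If $Z\neq\emptyset$, then $1\in H^0(\cO_X)$ has nonzero image in $H^0(\cO_Z)$, so $d_2=0$.
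This applies in case (2) as well, since every vector field on $\P^1$ has a zero.
In both cases $\eta=c_1(H)$ is nonzero, so it spans $H^1(\Omega_X^1)$.
Suppose $d_1x=c\eta$.
In case (1), apply $\iota_v$ to $x\eta^2=0$. Since $\iota_v\eta\in H^1(\cO_X)=0$, we get $c\eta^3=0$, and hence $c=0$.
In case (2), restriction to the line commutes with $\iota_v$. It kills $x$ but not $\eta$, so again $c=0$.
\end{proof}

\subsection{A filtration by linear sections}

Lift $v$ to a derivation $D$ of $A$ of degree zero, and put $N=D|_R$.
There is a function $\lambda\in H^0(\cO_Z)$ such that $D=\lambda\Eu$ on $Z$.
For $a\in k$, let $Z(a)\subset X$ be the subscheme defined by the forms $(D-a\Eu)F$, where $F$ runs over homogeneous generators of $A$.
Since $D-a\Eu$ also lifts $v$, this is a subscheme of $Z$. It is defined in $Z$ by $\lambda=a$.

\begin{prop}\label{prop:filtration}
There are scalars $a_j$, proper subspaces $U_j\subset R$ containing $(N-a_j)R$, and closed subschemes $Z_j\subset Z(a_j)$ on which $U_j$ vanishes, such that
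\[
\sum_j n_j=\dim R\quad\text{and}\quad h^1(\cO_Z)\leq\sum_jh^1(\cO_{Z_j}),\qquad\text{where } n_j=\dim R/U_j.
\]
\end{prop}

\begin{proof}
Let $\prod_{j=1}^m(t-a_j)$ be the minimal polynomial of $N$, and put $P_j=\prod_{i\leq j}(t-a_i)$. Set
\[
U_j=(N-a_j)R+\ker P_{j-1}(N),\qquad I_j=P_j(\lambda)\cO_Z.
\]
Then $R/U_j\simeq P_{j-1}(N)R/P_j(N)R$. So $n_j\geq1$ and $\sum n_j=\dim R$.

The sheaf $I_{j-1}/I_j$ is generated by one global section, so it is $\cO_{Z_j}$ for a closed subscheme $Z_j$.
It is killed by $\lambda-a_j$.
Since $(P_{j-1}(N)s)|_Z=P_{j-1}(\lambda)s|_Z$ for $s\in R$, it is also killed by $\ker P_{j-1}(N)$.
In the same way, $I_m$ is killed by $R$, so it has finite support.
The inequality follows.
\end{proof}

\begin{prop}\label{prop:small}
If $g\leq4$ or $d\leq3$, then $H^0(T_X)=0$.
\end{prop}

\begin{proof}
Take $(b,c)$ from the table below.
All generators of $A$ have degree at most $c$, and all but one have degree at most $b$.
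Since $Z(a)$ has codimension at least two, its ideal contains a nonzero form of degree $b$.
The degree $c$ part of this ideal vanishes only on $Z(a)$ and the base locus of $|H|$.
Hence $Z(a)$ lies in a complete intersection curve of type $(b,c)$.
Its genus $\gamma$ is given by \eqref{eq:genus}, and $h^1(\cO_{Z_j})\leq\gamma$.

If $n_j=1$, then $Z_j$ is finite, except when $d=1$. In that case $Z_j$ lies in a curve of type $(1,1)$, so $h^1(\cO_{Z_j})\leq1$.
At most $\lfloor\dim R/2\rfloor$ of the $n_j$ exceed one.
Proposition~\ref{prop:filtration} now gives the following bounds.
\[
\begin{array}{c|cccccc}
&g=2&g=3&g=4&d=1&d=2&d=3\\ \hline
(b,c)&(1,3)&(1,2)&(1,1)&(2,3)&(1,2)&(1,1)\\
\gamma&10&9&4&10&3&1\\
\dim R&4&5&6&3&4&5\\
h^1(\cO_Z)\leq&20&18&12&11&6&2\\
h-2&50&28&18&19&8&3
\end{array}
\]
Every column contradicts Proposition~\ref{prop:koszul}.
\end{proof}

\subsection{Intersections of quadrics}

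We recall a standard fact on linkage.
Let $\Gamma\subset\P^{m-1}$ be a Gorenstein curve embedded by its complete canonical system.
Let $C\subsetneq\Gamma$ be a closed subscheme with ideal $I$, and let $C'$ be defined by the annihilator $J$ of $I$.
Then $C'$ has dimension one.
Duality on $\Gamma$ gives $H^1(\cO_C)^\vee=H^0(J(1))$ and $H^0(I(1))\subset H^1(\cO_{C'})^\vee$.
Writing $\langle\,\cdot\,\rangle$ for the linear span, we obtain
\begin{equation}\label{eq:link}
h^1(\cO_C)=m-1-\dim\langle C'\rangle,\qquad h^1(\cO_{C'})\geq m-1-\dim\langle C\rangle.
\end{equation}

\begin{lem}\label{lem:quadrics}
Let $C\subset\P^{n-1}$ be a scheme-theoretic intersection of quadrics with $\dim C\leq1$ and $n\leq5$.
Then $h^1(\cO_C)\leq\max(n-3,0)$, unless $C$ is a complete intersection of three quadrics in $\P^4$.
\end{lem}

\begin{proof}
For $n\leq4$, the scheme $C$ lies in a line, a conic, or a complete intersection of two quadrics in $\P^3$.
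For $n=5$, it lies in a complete intersection $\Gamma$ of three quadrics.
Suppose $C\neq\Gamma$ and $h^1(\cO_C)\geq3$.
By \eqref{eq:link}, $C'$ is a line.
So $I$ is a nonzero subsheaf of $\mathcal Hom(\cO_{C'},\cO_\Gamma)=\omega_{C'}(-1)=\cO_{\P^1}(-3)$.
This is impossible, since $I(2)$ is globally generated.
\end{proof}

\begin{lem}\label{lem:sections}
Let $5\leq g\leq8$, and let $C=X\cap\P^{n-1}$ be a linear section with $\dim C\leq1$ and $n\leq g-1$.
Then $h^1(\cO_C)\leq\max(n-3,0)$.
\end{lem}

\begin{proof}
Choose a curve section $\Gamma=X\cap\P^{g-1}$ containing $C$.
By \eqref{eq:link}, $h^1(\cO_{C'})\geq g-n$.
Apply Lemma~\ref{lem:quadrics} to $\Gamma\cap\langle C'\rangle$.
We get $\dim\langle C'\rangle\geq3$ if $n=g-1$, and $\dim\langle C'\rangle\geq4$ if $n=g-2$.
In these two cases, \eqref{eq:link} gives the assertion.

Otherwise $n\leq5$.
The group $H^1(\cO_C(1))$ is dual to $H^0(J)$, which is zero because $H^0(\cO_\Gamma)=k$.
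So $C$ is not a complete intersection of three quadrics in $\P^4$, and Lemma~\ref{lem:quadrics} applies.
\end{proof}

\begin{prop}\label{prop:middle}
\begin{enumerate}
\item If $5\leq g\leq7$, then $H^0(T_X)=0$.
\item If $g=8$ and $v\neq0$, then $p\mid14$ and $v$ is not tangent to any line.
\end{enumerate}
\end{prop}

\begin{proof}
Here $Z(a)$ is the linear section defined by $(N-a)R$.
So $U_j$ defines a linear section of dimension at most one, and $n_j\leq g$.

Suppose that some $n_j$ equals $g$, and put $a=a_j$.
Then $N-a$ has rank two, and $\Gamma=Z(a)$ is a curve section.
The other $n_i$ are at most two, so $h^1(\cO_Z)=g$.
By Proposition~\ref{prop:koszul}, this forces $g=7$.
Write $N-a=s_1\partial_1+s_2\partial_2$ with $s_i\in R$ and $\partial_i\in R^\vee$.
Let $\ell\subset\P^8$ be the line spanned by $\partial_1$ and $\partial_2$.
For a quadric $q$ containing $X$, we have $s_1\partial_1q+s_2\partial_2q=0$ in $A$.
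As $A$ is factorial, $(\partial_1q,\partial_2q)$ is a multiple of $(s_2,-s_1)$.
So at a point of $\ell\cap X$, the differentials of all such quadrics would be proportional.
Since $X$ is smooth of codimension five, $\ell\cap X=\emptyset$.

This means that $\ker(N-a)$ has no base point on $X$.
It follows that $\lambda=a$, that is, $Z=\Gamma$.
Taking Euler characteristics in \eqref{eq:homology}, we get
\[
-10=4-2h=\chi(\cO_\Gamma)-\chi(\omega_\Gamma)=-12,
\]
a contradiction.

Thus every $n_j$ is at most $g-1$.
Since $\sum n_j=g+2$, Lemma~\ref{lem:sections} gives
\[
h^1(\cO_Z)\leq\sum_j\max(n_j-3,0)\leq g-4.
\]
For $g\leq7$, we have $g-4<h-2$, which proves (1).
For $g=8$, we have $3\leq h^1(\cO_Z)\leq4<h$.
So $Z\neq\emptyset$, and neither case of equality in Proposition~\ref{prop:koszul} occurs.
\end{proof}

\section{Hilbert schemes of lines}\label{sec:lines}

In this section, $X$ is a prime Fano threefold of genus $g\in\{8,9,10\}$, and $\Sigma(X)$ is its Hilbert scheme of lines.

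\subsection{The Euler characteristic}

Let $L\subset X$ be a line, $Y\to X$ its blow-up, and $E$ the exceptional divisor.
The system $|-K_Y|=|H-E|$ has no base point.
Put $M=H-2E$.
From $H^2E=0$, $HE^2=-1$ and $E^3=1$, we get
\begin{equation}\label{eq:numbers}
(-K_Y)^3=2g-6,\qquad K_Y^2M=2g-9,\qquad -K_YM^2=2g-14.
\end{equation}

\begin{lem}\label{lem:movable}
The system $|M|$ is nonempty and has no fixed component.
There are only finitely many $K_Y$-trivial curves.
In particular, $L$ meets only finitely many lines.
\end{lem}

\begin{proof}
The twisted conormal bundle $N_{L/X}^\vee(1)$ is globally generated of rank two and degree three.
So it has five independent sections, and $h^0(M)\geq g-5\geq3$.
Hyperplane sections of $X$ are prime, so the moving part of $|M|$ is $|H-mE|$ for some $m\geq2$.
The inequality $0\leq(H-mE)^2(H-E)=2g-2-2m-2m^2$ gives $m=2$.
A $K_Y$-trivial curve $C$ has $M\cdot C=-H\cdot C<0$, so it lies in the base locus of $|M|$.
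Finally, strict transforms of lines meeting $L$ are $K_Y$-trivial.
\end{proof}

\begin{prop}\label{prop:chi}
For $g=8,9,10$, the scheme $\Sigma(X)$ has dimension one, and $\chi(\cO_{\Sigma(X)})=-25$, $-16$, $-9$ respectively.
\end{prop}

\begin{proof}
Suppose that $\Sigma(X)$ contains a projective surface, and fix a line $L$.
By Lemma~\ref{lem:movable}, some curve on this surface parametrizes only lines disjoint from $L$.
They sweep out a divisor disjoint from $L$, which contradicts $\Pic X=\Z H$.
Hence $\dim\Sigma(X)\leq1$.
The same argument works in characteristic zero.

In a smooth family of such threefolds, the relative Hilbert scheme is locally defined by $h^1(N_{L/X})$ equations in a smooth scheme of relative dimension $h^0(N_{L/X})$.
As $\chi(N_{L/X})=1$, it is flat over the base.
So $\chi(\cO_{\Sigma(X)})$ is a deformation invariant.
By Theorem~\ref{thm:KT}, we may compute it for a general complex threefold of genus $g$.
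There $\Sigma(X)$ is a smooth connected curve of genus $26$, $17$, $10$ respectively, by a theorem of Markushevich \cite[Theorem 4.2.7]{IP99}.
\end{proof}

\subsection{Double projection}

The next proof uses Iskovskikh's double projection from a line.
We determine its target by the numerical method of Takeuchi \cite{Tak89}, whose foundations in positive characteristic are in \cite{Tan23b}.

\begin{prop}\label{prop:noline}
If $g=9$ or $10$, then no nonzero vector field on $X$ is tangent to a line.
\end{prop}

\begin{proof}
Let $L$ be a line.
The divisor $-K_Y$ is not ample \cite[Theorem 1.1]{Tan23b}, so by Lemma~\ref{lem:movable} it defines a flopping contraction.
By \cite[Sections 3 and 4.1]{Tan23b} and \cite{Kol91}, the flop $Y^+$ is smooth and has a $K$-negative extremal contraction $\tau\colon Y^+\to T$.
It is a divisorial contraction, a conic bundle over $\P^2$, or a del Pezzo fibration over $\P^1$.
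Its length $\mu$ is at most three, and $\mu=3$ occurs only when $T=\P^1$.
We write $K=K_{Y^+}$, and we keep the letter $M$ for the strict transform.
The numbers \eqref{eq:numbers} are unchanged, because a general anticanonical divisor avoids the flopping curves.

Let $\ell$ be an extremal curve with $-K\cdot\ell=\mu$, and put $m=M\cdot\ell$.
Since $|M|$ has no fixed component, $m\geq0$.
The divisor $P=\mu M+mK$ is trivial on $\ell$ and positive on the flopped curves, so it is nef.
Suppose $m>0$.
From $K^2P\geq0$, we get $m<\mu$.
For $(\mu,m)=(2,1)$, $(3,1)$, $(3,2)$, we have
\[
-KP^2=2g-26,\quad 8g-78,\quad 2g-42
\]
respectively.
But this number is nonnegative, and it is zero if $\mu=3$.
Hence $m=0$, and $M$ is the pull-back of the ample generator of $\Pic T$.

Since $-KM^2\notin\{0,2\}$, the map $\tau$ is birational.
Let $F$ be its exceptional divisor.
If $\tau(F)$ were a point, then $FM^2=FMK=0$, which gives $M^3=(2g-14)^2/(2g-9)\notin\Z$.
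So $\tau$ is the blow-up of a smooth curve $B$ on a Fano threefold $T$, and $-K=iM-F$, where $i\leq4$ is the index of $T$.
Then \eqref{eq:numbers} becomes
\[
iM^3=2g-14,\qquad i^2M^3-\deg B=2g-9,\qquad i^3M^3-2i\deg B+2g(B)-2=2g-6.
\]
The only solutions are $(T,\deg B,g(B))=(\P^3,7,3)$ for $g=9$, and $(Q,7,2)$ for $g=10$.
In both cases $K^2(M-F)<0$, so $B$ does not lie in a hyperplane.

A vector field tangent to $L$ lifts to $Y$.
It extends to $Y^+$, since the flop is an isomorphism in codimension one.
It then descends to a vector field on $T$ tangent to $B$, which is zero by Lemma~\ref{lem:basic}~(3) and (4).
\end{proof}

\begin{thm}\label{thm:rankone}
Let $X$ be a Fano threefold of Picard rank one in a family of \eqref{eq:list}.
If $H^0(T_X)\neq0$, then $(g,p)=(9,2)$, $(g,p)=(10,3)$, or $(d,p)=(4,2)$.
\end{thm}

\begin{proof}
A threefold with $d=4$ is an intersection of two quadrics in $\P^5$.
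By \cite[Th\'eor\`eme 3.1]{Ben13}, its automorphism group scheme is finite, and it is reduced if $p\neq2$.
By Propositions~\ref{prop:small} and \ref{prop:middle}, we may now assume $g\in\{8,9,10\}$.

The nonzero restricted Lie algebra $H^0(T_X)$ contains some $v\neq0$ with $v^p=v$ or $v^p=0$.
It defines a subgroup scheme $G\subset\Aut_X$ isomorphic to $\mu_p$ or $\alpha_p$.
By Propositions~\ref{prop:middle} and \ref{prop:noline}, $G$ fixes no point of $\Sigma(X)$.
As $G$ has prime order, the quotient map $\pi\colon\Sigma(X)\to\Sigma(X)/G$ is a $G$-torsor.
A composition series of the regular representation filters $\pi_*\cO_{\Sigma(X)}$ by $p$ torsion line bundles.
Therefore $p$ divides $\chi(\cO_{\Sigma(X)})$.
By Proposition~\ref{prop:chi}, $(g,p)$ is $(8,5)$, $(9,2)$ or $(10,3)$.
The first pair contradicts Proposition~\ref{prop:middle}~(2).
\end{proof}

\section{Fano threefolds of higher Picard rank}\label{sec:higher}

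We use the Mori--Mukai descriptions of the families, which hold over $k$ by \cite{AT23,Tan23c}.

\subsection{Blow-ups}

Members of 2.1, 2.3, 2.5 and 2.11 are blow-ups of $V_1$, $V_2$ or $V_3$ along a curve.
Members of 2.10 and 2.16 are blow-ups of $V_4$, and members of 3.4 are blow-ups of members of 2.18.
The other blow-ups in \eqref{eq:list} are those of a threefold $Y$ along a smooth curve $B$, as follows.
For 3.6, one also blows up a line disjoint from $B$.
\[
\begin{array}{l|l|l}
\text{family}&Y&(\deg B,g(B))\text{ or description of }B\\ \hline
\text{2.4, 2.9, 2.12, 2.15, 2.19}&\P^3&(9,10),\ (7,5),\ (6,3),\ (6,4),\ (5,2)\\
\text{2.7, 2.13}&Q&(8,5),\ (6,2)\\
\text{3.3}&\P^1\times\P^2&\text{intersection of two $(1,2)$-divisors, genus }3\\ \hline
\text{2.14}&V_5&(5,1)\\
\text{2.17, 2.25, 3.6}&\P^3&(5,1),\ (4,1),\ (4,1)\\
\text{2.23}&Q&(4,1)\\
\text{3.7, 3.11, 4.1}&W,\ V_7,\ (\P^1)^3&\text{intersection of two members of $|-\frac12K_Y|$, genus }1
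\end{array}
\]

\begin{lem}\label{lem:centers}
Let $(Y,B)$ be as in this table.
If a nonzero vector field on $Y$ vanishes along $B$, then the family is 2.23 and $p=2$.
\end{lem}

\begin{proof}
Let $Y$ be $\P^3$ or $Q$, and let $F$ be the exceptional divisor over $B$.
If $B$ lies in a hyperplane, then $K^2(H-F)>0$ on the blow-up.
This number is $14-5\deg B+2g(B)$ for $\P^3$, and $16-4\deg B+2g(B)$ for $Q$.
It is positive only for 2.23.
In the other cases, Lemma~\ref{lem:basic}~(4) applies.

For 2.23, the curve $B$ spans a hyperplane $s=0$.
So the vector field is $s\partial$ for a constant derivation $\partial$.
Tangency to $Q=\{q=0\}$ gives $\partial q=0$, which forces $p=2$.

For $Y=V_5$, the zero scheme would satisfy $h^1(\cO_Z)\geq h^1(\cO_B)=1>h$.
This contradicts Proposition~\ref{prop:koszul}.

For $Y=V_7$, the image of $B$ in $\P^3$ is a complete intersection of two quadrics, so it spans $\P^3$.
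In the remaining cases, $B$ dominates each factor $\P^1$.
It embeds into each factor $\P^2$, because its equations are linear on the fibers of the projection.
In all these cases, the induced vector fields on the projective spaces vanish by Lemma~\ref{lem:basic}~(4). Hence so does the one on $Y$.
\end{proof}

\subsection{Double covers and conic bundles}

The remaining families are 2.2, 2.6, 2.8, 2.18, 3.1 and 3.2.

\begin{lem}\label{lem:covers}
Members of 2.2, 2.6, 2.8 and 3.1 have no nonzero vector fields.
\end{lem}

\begin{proof}
If $X$ is a divisor with normal bundle $\mathcal N$ in a smooth fourfold $V$, there is an exact sequence
\[
0\to\Omega_X^1(-K_X)\otimes\mathcal N^{-1}\to\Omega_V^2|_X(-K_X)\to T_X\to0.
\]
In the cases below, $\mathcal N(K_X)$ is ample.
By Theorem~\ref{thm:KT}, it suffices to show that the middle term has no sections.
For a $(2,2)$-divisor in $V=\P^2\times\P^2$, this follows from $H^0(\Omega^2_V(1,1))=H^1(\Omega_V^2(-1,-1))=0$.

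Otherwise, $X$ is a split double cover $\pi\colon X\to P$.
It lies in the total space $V$ of a line bundle $L$, and $\mathcal N=\pi^*L^{\otimes2}$.
Either $P=\P^1\times\P^2$ and $L=\cO(1,2)$, or $P\in\{W,V_7,(\P^1)^3\}$ and $2L=-K_P$.
The middle term is an extension of $\pi^*\Omega_P^1(-K_P-2L)$ by $\pi^*T_P(-L)$.
We have $\pi_*\cO_X=\cO_P\oplus L^{-1}$, and both $L$ and $K_P+2L$ have sections.
So it is enough that $H^0(\Omega_P^1)=0$, which is clear, and that $H^0(T_P(-L))=0$.

For $V_7$, the latter follows from $H^0(T_{\P^3}(-2))=0$.
In the other cases, $T_P$ embeds in the sum of the pull-backs of the tangent bundles of the factors.
Each pull-back is trivial on the positive-dimensional fibers of its projection, while $L$ is ample.
\end{proof}

A member of 2.18 is a split double cover of $\P^1\times\P^2$ with $L=\cO(1,1)$.
A member of 3.2 is a divisor of class $2\xi+(2,3)$ in $\P(\mathcal E)$, where $\mathcal E=\cO\oplus\cO(-1,-1)^{\oplus2}$ on $\P^1\times\P^1$ and $\xi$ is the tautological class.
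Both are conic bundles $f\colon X\to S$ of relative Picard rank one, with the following invariants.
Here $\Delta$ is the discriminant.
\begin{equation}\label{eq:conic}
\begin{array}{c|cccc}
&S&\Delta&-K_{X/S}&b_3(X)\\ \hline
2.18&\P^2&4&(1,-1)&4\\
3.2&\P^1\times\P^1&(2,5)&\xi-(0,1)&6
\end{array}
\end{equation}

\begin{lem}\label{lem:conic}
If $p\neq2$, members of 2.18 and 3.2 have no nonzero vector fields.
\end{lem}

\begin{proof}
Since $p\neq2$, the curve $\Delta$ is nodal, and the double lines lie exactly over its nodes.
Let $v$ be a vector field on $X$, and let $w$ be its image on $S$.
At the singular point of a general degenerate fiber, a local equation of $\Delta$ pulls back to $xy$ in formal coordinates, and $v(xy)$ vanishes there.
So $w$ is tangent to $\Delta$.
A vector field on a nodal curve vanishes on every component on which the dualizing sheaf has positive degree.

For 2.18, we have $\omega_\Delta=\cO(1)$. So $w$ vanishes along $\Delta$, and $w=0$.

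For 3.2, let $(s,t)$ be the coordinates on $S$.
We have $\omega_\Delta=\cO(0,3)$, so $w$ vanishes on the components dominating the $t$-line.
Hence $w=a(s)\partial_s$.
If $a\neq0$, these components are two lines $s=\text{const}$, and the rest of $\Delta$ consists of five lines $t=\text{const}$.
Consider the double cover of a line $s=\text{const}$ which parametrizes the components of the fibers.
It is branched exactly at five nodes, which is impossible.
So $w=0$ here too.

As $f$ is smooth in codimension one, $v$ is now a section of $\cO(-K_{X/S})$.
By \eqref{eq:conic}, this line bundle has no sections.
\end{proof}

\begin{thm}\label{thm:higher}
Let $X$ be a Fano threefold of Picard rank at least two in a family of \eqref{eq:list}.
If $H^0(T_X)\neq0$, then this family and $p$ appear in Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}~(2), Theorem~\ref{thm:rankone}, and Lemmas~\ref{lem:covers} and \ref{lem:conic}, only the pairs $(Y,B)$ of Lemma~\ref{lem:centers} remain.
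Apart from 2.23 with $p=2$, the vector field does not vanish along $B$.
By Lemma~\ref{lem:basic}~(3), $B$ is elliptic, and $p$ divides the degree on $B$ of every line bundle on $Y$.
The greatest common divisor of these degrees is $5$ for 2.14 and 2.17, and $4$ for 2.23, 2.25 and 3.6.
It is $3$, $1$, $2$ for 3.7, 3.11, 4.1 respectively.
\end{proof}

\section{Examples in characteristic two, three and five}\label{sec:examples}

We complete the proof of Theorem~\ref{thm:main}.
The hypersurfaces and linear sections below lift to characteristic zero with their equations, which identifies their families.
For blow-ups, we use Lemma~\ref{lem:basic}~(2) and the following observation.
If $B\subset Y$ is cut out by members of $|D|$ and $-K_Y-D$ is ample, then the blow-up along $B$ is Fano.

\subsection{Genus nine in characteristic two}

Let $U=U_4\oplus U_2$ be an orthogonal sum of symplectic spaces of dimensions $4$ and $2$.
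Let $\Lambda\subset\P^{13}$ be its Lagrangian Grassmannian.
The group $G=\Sp(U_4)\times\Sp(U_2)$ has two orbits on $\Lambda$.
One is the locus $\Lambda_0\simeq Q\times\P^1$ of decomposable Lagrangians.
Any other Lagrangian is given by a line $\ell\subset U_4$ and an anti-isometry $U_2\simeq\ell^\perp/\ell$, and $G$ is transitive on such data.

Use the chart of symmetric matrices
\[
S=\begin{pmatrix}a_{11}&a_{12}&b_1\\a_{12}&a_{22}&b_2\\b_1&b_2&c\end{pmatrix},
\]
in which $\Lambda_0=\{b_1=b_2=0\}$.
The center $\mu_2$ of $\Sp(U_2)$ has a ten-dimensional eigenspace $\mathcal V\subset H^0(\cO_\Lambda(1))$. It consists of the forms
\[
\phi=\alpha+\sum_{i\leq j}\alpha_{ij}a_{ij}+\alpha'(a_{11}a_{22}-a_{12}^2)+\beta c+\sum_{i\leq j}\beta_{ij}(a_{ij}c-b_ib_j)+\beta'\det S.
\]
Restriction to $\Lambda_0$ identifies $\mathcal V$ with $H^0(Q\times\P^1,\cO(1,1))$.
So $\phi$ is a pair $(\phi_0,\phi_1)$ of linear forms on $\P^4\supset Q$, whose coefficients are the $\alpha$'s and the $\beta$'s.

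Let $p=2$.
The radical of the polar form of $Q$ is the $a_{12}$-axis.
The linear forms vanishing on it carry an $\Sp(U_4)$-invariant alternating pairing.
Hence the equations
\begin{equation}\label{eq:bad}
\alpha_{12}=\beta_{12}=0,\qquad
\langle\phi_0,\phi_1\rangle=\alpha\beta'+\alpha'\beta+\alpha_{11}\beta_{22}+\alpha_{22}\beta_{11}=0
\end{equation}
define a $G$-stable cone of codimension three in $\mathcal V$.

Consider the point where $b_1=1$ and the other coordinates vanish.
If $\{\phi=0\}$ is singular there, then
\[
\alpha_{11}=\alpha_{12}=\beta=\beta_{12}=0,\qquad\alpha=\beta_{11},\qquad\alpha_{22}=\beta',
\]
and these imply \eqref{eq:bad}.
By transitivity, every $\phi\in\mathcal V$ with a singular point outside $\Lambda_0$ satisfies \eqref{eq:bad}.
A general three-dimensional subspace of $\mathcal V$ contains no such nonzero form.
So its base locus $X$ is a smooth threefold outside $\Lambda_0$.
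It is also smooth along $\Lambda_0$, by Bertini's theorem on $\Lambda_0$.

Thus $X$ belongs to 1.8 and is stable under $\mu_2$.
The action on $\langle X\rangle=\P^{10}$ is nontrivial, so it gives a nonzero vector field on $X$ by Lemma~\ref{lem:basic}~(4).

\subsection{Genus ten in characteristic three}

Let $\mathfrak g$ be the Lie algebra of $G_2$, and let $\Lambda\subset\P^{13}$ be the five-dimensional orbit of a long root line in $\mathfrak g$.
The long roots define a subgroup $\SL_3$.
Its center $\mu_3$ gives a weight decomposition of $\mathfrak g$, and hence an equivariant projection $\pi\colon\mathfrak g\to\mathfrak{sl}_3$.
In characteristic zero, $\pi|_\Lambda$ was studied in \cite{LS88}.

The torus-fixed points of $\Lambda$ are the long root lines, and none of them lies in $\ker\pi$.
By Borel's fixed point theorem, $\pi$ defines a morphism on $\Lambda$, which is finite.
Let $\alpha$ and $\beta$ be the short and the long simple root.
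Acting on $e_\beta$ by the root subgroup of $\alpha$, we find in $\Lambda$ the point
\[
[e_\beta\pm e_{\beta+\alpha}\pm e_{\beta+2\alpha}\pm e_{\beta+3\alpha}].
\]
Its image is a regular nilpotent matrix.
By dimension, $\pi(\Lambda)$ is the projectivized nilpotent cone.
An $\SL_3$-orbit lying over the matrices of rank one is closed, since $\pi$ is finite.
So it contains a long root line, and it is the flag variety $\Lambda_0=\SL_3\cdot[e_\beta]$.
Therefore $\pi(x)$ is regular nilpotent for every $x\in\Lambda\setminus\Lambda_0$.

Let $p=3$.
Through the trace, we represent $\phi\in\mathfrak{sl}_3^\vee\subset\mathfrak g^\vee$ by a matrix modulo scalars.
Suppose that the hyperplane section $\{\phi=0\}$ is singular at $x\notin\Lambda_0$, and put $e=\pi(x)$.
Then $\operatorname{tr}(\phi[y,e])=0$ for all $y\in\mathfrak{sl}_3$, so $[e,\phi]$ is a scalar $c$.
It follows that $[e,\phi^3]=3c\phi^2=0$.
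A matrix commuting with $e$ has only one eigenvalue.
So $\phi$ is nilpotent modulo scalars.

Such forms have codimension at least two in $\mathfrak{sl}_3^\vee$, and a general pencil avoids them.
Its base locus $X$ is smooth outside $\Lambda_0$, and it is smooth along $\Lambda_0$ by Bertini's theorem.
Thus $X$ belongs to 1.9.
As before, $\mu_3$ gives a nonzero vector field on $X$.

\subsection{The other families in characteristic two}

Let $p=2$.

\subsubsection*{Families 1.14, 2.10, 2.16, 2.23, 2.25 and 3.6}
For distinct $a_i\in k$, consider the quadrics (cf.\ \cite{Bho90})
\[
q=\sum_{i=1}^nx_iy_i,\qquad q'=\sum_{i=1}^n(a_ix_iy_i+x_i^2+y_i^2).
\]
A singular point of $\{q=q'=0\}$ would lie on one of the lines $\ell_i$ with coordinates $(x_i:y_i)$.
But $q$ and $q'$ have no common zero on $\ell_i$.
So we get an elliptic quartic $B\subset\P^3$ for $n=2$, and a smooth $V_4$ containing $B$ for $n=3$.
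Both forms are killed by $\delta_i=x_i\partial_{x_i}+y_i\partial_{y_i}$.
This gives 1.14.

The field $\delta_1$ is tangent to $B$ inside $V_4$, inside $Q=\{x_1y_1+x_2y_2+z^2=0\}$, and inside $\P^3$.
This gives 2.10, 2.23 and 2.25.
It is also tangent to $\ell_1\subset\P^3\setminus B$.
The blow-up along $B\sqcup\ell_1$ has the ample anticanonical class $(2H-F_B)+(H-F_{\ell_1})+H$.
This gives 3.6.

For 2.16, take the line joining two distinct points of $B$.
It lies on a member of the pencil.
Let $u\in\ell_3$ be a point of this member.
The plane spanned by the line and $u$ lies on the same member, and $\delta_3$ is tangent to it.
On this plane, another member has the equation $xy+z^2=0$ in suitable coordinates.
So $\delta_3$ is tangent to a smooth conic on $V_4$.

\subsubsection*{Families 2.18 and 3.4}
Let $b(t_0,t_1;x_1,x_2)$ be a general form of bidegree $(2,2)$.
Consider the double cover of $\P^1\times\P^2$ defined by
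\[
f=y^2+t_0x_0y+t_1^2x_0^2+b=0.
\]
At a singular point, $t_0x_0=t_0y=0$.
If $t_0\neq0$, we get a singular point of the curve $b=0$, which does not exist.
If $t_0=0$, the equations $f_{x_1}=f_{x_2}=0$ give $x_1=x_2=0$, and then $f_{t_0}=x_0y=t_1x_0^2\neq0$.
So the cover is smooth, and it belongs to 2.18.
The field $x_1\partial_{x_1}+x_2\partial_{x_2}$ kills $f$.
It is tangent to the smooth conic $x_1=x_2=0$, whose blow-up belongs to 3.4.

\subsubsection*{Family 3.2}
Let $c(s_0,s_1;t_0,t_1)$ be a general form of bidegree $(2,3)$.
Let $X\subset\P(\mathcal E)$ be defined by
\[
f=t_0y_1y_2+t_1(y_1^2+y_2^2)+cy_0^2=0.
\]
A singular point with $y_1=y_2=0$ would give a singular point of the curve $c=0$.
At any other singular point, $f_{y_1}=f_{y_2}=0$ gives $t_0=0$, and then $f_{s_0}=f_{s_1}=0$ gives $y_0=0$.
But $f_{t_0}=y_1y_2$ and $f_{t_1}=y_1^2+y_2^2$ cannot both vanish there.
So $X$ is smooth.

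The class $\xi+(2,1)$ is globally generated and restricts to $-K_X$.
It contracts only the curves in $\{y_0=0\}$ on which $s$ and $(y_1:y_2)$ are constant, and $X$ contains none of them.
Thus $X$ is Fano, and $y_0\partial_{y_0}$ is a nonzero vector field on it.

\subsubsection*{Family 4.1}
Let $B\subset(\P^1)^3$ be a smooth intersection of two divisors of degree $(1,1,1)$.
Each projection is given by a complete linear system of degree two on $B$.
By Lemma~\ref{lem:basic}~(1), a nonzero vector field on $B$ lifts to these three line bundles.
Hence it extends to $(\P^1)^3$.

\subsection{The family 3.7 in characteristic three}

With indices in $\Z/3$ and general coefficients $c_{ij}$, put $f_j=\sum_ic_{ij}x_iy_{i+j}$.
These forms are eigenvectors of $\delta=\sum_ii(x_i\partial_{x_i}-y_i\partial_{y_i})$, and $f_0=0$ defines $W$.
The determinant of the system $f_0=f_1=f_2=0$ in the variables $y_i$ has the form
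\[
A_0x_0^3+A_1x_1^3+A_2x_2^3-Cx_0x_1x_2,\qquad A_0A_1A_2C\neq0.
\]
For $p=3$, this cubic is smooth.
So the matrix of the system has rank two along it, and $B=\{f_0=f_1=f_2=0\}$ maps isomorphically onto it.
The field $\delta$ lifts to the blow-up of $W$ along $B$.

\subsection{The families 2.14 and 2.17 in characteristic five}

By \cite[Section 3.4]{IKTT25}, the following equations define a smooth $V_5\subset\P^6$ in every characteristic:
\begin{gather*}
a_0a_4-a_1a_3+a_2^2=a_0a_5-a_1a_4+a_2a_3=a_0a_6-a_2a_4+a_3^2=0,\\
a_1a_6-a_2a_5+a_3a_4=a_2a_6-a_3a_5+a_4^2=0.
\end{gather*}
The field $\delta=\sum_iia_i\partial_{a_i}$ is tangent to it.
For $p=5$, it is also tangent to the curve
\[
B=V_5\cap\{a_5=a_0,\ a_6=a_1\},
\]
which has $H^0(\cO_B)=k$ and $\omega_B\simeq\cO_B$.

We show that $B$ is smooth.
Where $a_0a_1\neq0$, write $(a_0,a_1,a_2,a_3)=(1,u,-u^2x,u^3y)$.
The equations of $B$ become
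\[
y^2+2xy+y=x^3+x^2,\qquad u^5(y-x^2+xy)=1.
\]
The cubic has discriminant $-11$.
So $B$ contains an integral curve $B_0$ of geometric genus at least one.
By duality, $\Hom(\cO_{B_0},\cO_B)\neq0$.
Since $H^0(\cO_B)=k$, this means $B_0=B$.
Thus $B$ is a smooth elliptic quintic, and its blow-up on $V_5$ gives 2.14.

In $\P^4$ with coordinates $a_0,\dots,a_4$, the curve $B$ is cut out by quadrics.
One of them is the smooth quadric $a_0a_4-a_1a_3+a_2^2=0$, to which $\delta$ is tangent.
Its blow-up along $B$ is a Fano threefold of Picard rank two and degree $24$ with a divisorial contraction.
So it belongs to 2.17.
This completes the proof of Theorem~\ref{thm:main}.

\section{Infinite automorphism groups in characteristic two}\label{sec:infinite}

We use Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}: an action of a connected algebraic group descends along a proper morphism $f$ with $f_*\cO=\cO$.

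\begin{lem}\label{lem:conictwo}
Let $p=2$, and let $X$ belong to 2.18 or 3.2.
Then neither $\G_a$ nor $\G_m$ acts nontrivially on $X$.
\end{lem}

\begin{proof}
Suppose that such a group $G$ acts nontrivially, and let $f\colon X\to S$ be as in \eqref{eq:conic}.
If $G$ acts trivially on $S$, then $f$ has a rational section by Rosenlicht's theorem.
This is impossible: $f$ has relative Picard rank one and a degenerate fiber, so every divisor has even degree on the fibers.
Hence $G$ acts nontrivially on $S$.
It fixes pointwise at most one line if $S=\P^2$, at most two disjoint rulings if $S=\P^1\times\P^1$, and no other curve.

Let $\Delta^\circ\subset S$ be the locus of fibers with two components. It has dimension at most one.
Let $\widetilde\Delta\to\Delta^\circ$ be the \'etale double cover parametrizing these components.
For a constructible set $T\subset\Delta^\circ$, put $\varepsilon(T)=e(\widetilde\Delta|_T)-e(T)$, where $e$ is the Euler characteristic with compact support.
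The Leray spectral sequence gives
\[
\varepsilon(\Delta^\circ)=e(X)-2e(S)=-b_3(X).
\]
A point has $\varepsilon=1$.
A one-dimensional orbit has $\varepsilon\geq0$, since its preimage is a union of orbits.

Let $C\simeq\P^1$ be a pointwise fixed curve whose generic point lies in $\Delta^\circ$.
The equation of the conic has a mixed coefficient $\beta$ that is nonzero on $C$.
The mixed coefficients have degrees $1,1,2$ for 2.18, and $(0,1),(1,2),(1,2)$ for 3.2.
So $\beta$ has degree at most two on $C$.
Let $\alpha$ and $\gamma$ be the two corresponding diagonal coefficients.
Over $C\setminus\{\beta=0\}\subset\Delta^\circ$, the cover $\widetilde\Delta$ agrees with the complete curve
\[
C'=\{z^2+\beta z+\alpha\gamma=0\}\longrightarrow C.
\]
The curve $C'$ is reduced of arithmetic genus at most one, so $e(C')\geq0$.
It has one point over each zero of $\beta$.
Therefore $\varepsilon(C\cap\Delta^\circ)\geq e(C')-e(C)\geq-2$.

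Adding these contributions, we get $b_3(X)\leq2$ for 2.18, and $b_3(X)\leq4$ for 3.2.
Both contradict \eqref{eq:conic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Suppose that $\Aut_X(k)$ is infinite.
Then $\Aut_X$ contains a subgroup $G$ isomorphic to $\G_a$ or $\G_m$.
Its Lie algebra gives a nonzero vector field, so the family and $p$ appear in Theorem~\ref{thm:main}.

For 1.8 and 1.9, the group $G$ fixes a point of the nonempty projective scheme $\Sigma(X)$.
This contradicts Proposition~\ref{prop:noline}.
Since $\Aut_{V_4}$ is finite \cite[Th\'eor\`eme 3.1]{Ben13}, the families 1.14, 2.10 and 2.16 are excluded.
Lemma~\ref{lem:conictwo} excludes 2.18, 3.2 and 3.4.

In the remaining cases, $G$ acts on a pair $(Y,B)$ of Lemma~\ref{lem:centers} with $B$ elliptic.
It acts trivially on $B$.
By that lemma, $p=2$ and $B$ is an elliptic quartic on $Q=\{q=0\}$.
A nontrivial element of $G(k)$ fixes the hyperplane $\langle B\rangle=\{s=0\}$ pointwise.
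So it has the form $x\mapsto x+s(x)u$ with $u\neq0$.
It preserves $Q$ only if $b(x,u)=q(u)s(x)$ for all $x$, where $b$ is the polar form of $q$.
Since $Q$ is smooth, $q(u)\neq0$.
Therefore $s$ vanishes on the radical of $b$, and $Q\cap\langle B\rangle$ is singular.

Conversely, let $p=2$, and let $B$ lie on a singular hyperplane section of $Q$.
Choose coordinates in which $q=x_0x_1+x_2x_3+x_4^2$ and the hyperplane is $x_0=0$.
The transformations
\[
(x_0,x_1,x_2,x_3,x_4)\longmapsto(x_0,\ x_1+t^2x_0,\ x_2,\ x_3,\ x_4+tx_0)
\]
define a faithful action of $\G_a$ on $Q$ which fixes the hyperplane pointwise.
This action lifts to the blow-up along $B$.
\end{proof}

\end{document}
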